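\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\surf}{\mathcal{H}^{n-1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic measure and shadows]{Absolute continuity of harmonic measure on NTA domains: a short proof using shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 31B05}
\keywords{Harmonic measure, absolute continuity, NTA domain, corkscrew condition, star-shaped domain, visibility, porosity}

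\begin{abstract}
Badger proved that the boundary points of an NTA domain at which surface measure has finite lower density form a rectifiable set, on which harmonic measure and surface measure are mutually absolutely continuous. We give a short proof of the full theorem. The David--Jerison construction of Lipschitz subdomains is replaced by a pigeonhole argument. It rests on one observation: the shadow cast by the complement of the domain inherits the corkscrew condition.
\end{abstract}
\maketitle

\section{Introduction}

Why should a bound on the area of a boundary, known only at a sparse sequence of scales, say anything about harmonic measure? Let $\Omega\subset\RR^n$, $n\geq2$, be a domain with harmonic measure $\omega$ and surface measure $\sigma=\surf\res\partial\Omega$. Balls are open, and $\Delta(Q,r)=\partial\Omega\cap B(Q,r)$. For planar Jordan domains with boundary of finite length, $\omega\ll\sigma\ll\omega$ by the theorem of F.~and M.~Riesz. Dahlberg \cite{D} obtained a quantitative form of this conclusion for Lipschitz domains in every dimension. His theorem was later extended to NTA domains (see \S\ref{sec:nta}) whose area is controlled at all scales \cite{DJ,S}.

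\begin{oldthm}[David and Jerison, Semmes 1990]\label{thm:DJS}
If $\Omega$ is NTA and $\sigma(\Delta(Q,r))$ is comparable to $r^{n-1}$, uniformly in $Q\in\partial\Omega$ and small $r$, then $\omega\in A_\infty(\sigma)$.
\end{oldthm}

Badger \cite[Theorem 1.2]{B} found what survives when the uniform bound is dropped. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[Badger 2012]\label{thm:main}
For an NTA domain $\Omega\subset\RR^n$, put
\begin{equation}
A=\Big\{Q\in\partial\Omega:\liminf_{r\downarrow0}\frac{\sigma(\Delta(Q,r))}{r^{n-1}}<\infty\Big\}.
\end{equation}
Then $A$ is $(n-1)$-rectifiable, and a Borel set $E\subset A$ has $\omega(E)=0$ if and only if $\sigma(E)=0$.
\end{theorem}

The delicate assertion is that $\omega\ll\sigma$ on $A$. Azzam, Mourgoglou and Tolsa \cite{AMT} showed that it can fail on $\partial\Omega$ even when $\sigma$ is locally finite, although then $\sigma(\partial\Omega\setminus A)=0$. So one cannot afford to discard a set of surface measure zero. In particular, the qualitative argument of Akman, Bortz, Hofmann and Martell \cite{ABHM}, which derives $\sigma\ll\omega$ from rectifiability in great generality, does not give this half of the theorem. Azzam's criterion for $\omega\ll\sigma$ in \cite{A1} uses Theorem \ref{thm:DJS} as an input.

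The proof in \cite{B} follows \cite{DJ}. In each ball where the area is controlled, it builds a Lipschitz subdomain that shares a big piece of its boundary with $\Omega$. Most of the work goes into showing that, among the boundary points visible from a fixed direction, many are vertices of interior cones. This takes a maximal function, an iterated search for good cubes, and a packing argument with disjoint pieces of surface at all scales. Azzam \cite{A2} has a version that needs only exterior corkscrews. For Ahlfors regular sets, other routes to big pieces of Lipschitz graphs are due to David \cite{Da}, David and Semmes \cite{DS}, F\"assler, Orponen and Rigot \cite{FOR}, and Orponen \cite{O}. The last three pass through Carleson packing conditions for flatness.

We let the viewpoint vary instead. Place a light at a boundary point $Q$ and regard $\RR^n\setminus\Omega$ as opaque. The shadow is a union of enlarged copies of $\RR^n\setminus\Omega$, so it has corkscrew balls and its edge is porous. Hence only a small fraction of the cubes in a fine grid are partly lit. Since this holds for every $Q$, some cube of the grid is partly lit by only a small fraction of the points $Q$. Apart from these, every boundary point visible from the center of that cube is visible from the whole cube, and so is the vertex of an interior cone. The union of these cones is the Lipschitz subdomain.

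This argument is the new part of the paper. The plan of combining an interior Lipschitz domain with Dahlberg's theorem and a localization estimate of Jerison and Kenig is that of \cite{DJ,B}. We quote those two results, as \cite{B} does, together with the density theorem for Radon measures. Averaging over lines in many directions plays a central role in \cite{FOR,O}, and our count of cubes is the classical one showing that porous sets have dimension less than $n$ (see \cite{L}). Unions of convex cones containing a common ball are used as Lipschitz subdomains in \cite{ABHM}.

Section \ref{sec:approx} builds the subdomain from the pigeonhole statement, Proposition \ref{prop:view}, and estimates harmonic measure with it. Section \ref{sec:shadow} proves the proposition. Theorem \ref{thm:main} is deduced in Section \ref{sec:nta}.

\section{Star-Shaped Approximation to Corkscrew Domains}\label{sec:approx}

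\begin{definition}
A domain $\Omega\subset\RR^n$ is a \emph{corkscrew domain} with constants $M>1$ and $R>0$ if, for all $Q\in\partial\Omega$ and $0<r<R$, there are points $A^\pm=A^\pm(Q,r)$ with
\[
B(A^+,r/M)\subset B(Q,r)\cap\Omega,\qquad B(A^-,r/M)\subset B(Q,r)\setminus\Omega.
\]
\end{definition}

The corkscrew conditions of \cite{B} imply these after $M$ is doubled. Throughout \S\S\ref{sec:approx}--\ref{sec:shadow}, $\Omega$ is a corkscrew domain with constants $M$ and $R$. An open set $D$ is \emph{star-shaped with respect to a ball} $B\subset D$ if every segment from a point of $B$ to a point of $D$ lies in $D$.

\begin{theorem}\label{thm:approx}
There exist $\psi=\psi(n,M)>0$ and, for each $0<\gamma<\infty$, a number $\rho=\rho(n,M,\gamma)\in(0,1)$ such that the following holds. Let $Q_0\in\partial\Omega$, $0<r<R$, $a=A^+(Q_0,r)$ and $\Delta=\Delta(Q_0,r)$, and suppose that
\begin{equation}\label{eq:gamma}
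\sigma(\Delta)\leq\gamma r^{n-1}.
\end{equation}
Then there is a domain $\Omega_L\subset\Omega\cap B(Q_0,r)$, star-shaped with respect to a ball $B(p,\rho r)$ with $|p-a|\leq r/(2M)$, such that
\begin{equation}\label{eq:bigpiece}
\sigma(\Delta\cap\partial\Omega_L)\geq\psi r^{n-1}.
\end{equation}
\end{theorem}

We keep the notation $Q_0$, $r$, $a$, $\Delta$ for the rest of this section.

\subsection{Constructing a Star-Shaped Subdomain}

Say that $x\in\RR^n$ \emph{sees} $Q\in\partial\Omega$ if
\begin{equation}\label{eq:sees}
Q+t(x-Q)\in\Omega\quad\text{for all }0<t\leq1.
\end{equation}
For a compact set $X\subset\RR^n$, let $W(X)$ be the set of boundary points seen by every $x\in X$, and write $W(x)=W(\{x\})$. These sets are Borel, because requiring \eqref{eq:sees} only for $x\in X$ and $1/j\leq t\leq1$ is an open condition on $Q$.

A point near $a$ sees a definite amount of the boundary. This is a radial version of the projection argument in \cite[Lemma 2.3]{B}.

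\begin{lemma}\label{lem:visible}
There is $\psi=\psi(n,M)>0$ such that $\sigma(\Delta\cap W(p))\geq2\psi r^{n-1}$ whenever $|p-a|\leq r/(2M)$.
\end{lemma}

\begin{proof}
Let $B^-=B(A^-(Q_0,r),r/M)$ and $\pi(y)=(y-p)/|y-p|$. The segment from $p$ to any point of $B^-$ lies in $B(Q_0,r)$, and its first point outside $\Omega$ belongs to $\Delta\cap W(p)$. Thus $\pi(\Delta\cap W(p))$ contains $\pi(B^-)$, which is a spherical cap of angular radius at least $1/(2M)$. Since $\dist(p,\partial\Omega)\geq r/(2M)$, the map $\pi$ is $(2M/r)$-Lipschitz on $\partial\Omega$. Therefore
\[
\sigma(\Delta\cap W(p))\geq\Big(\frac{r}{2M}\Big)^{n-1}\surf(\pi(B^-))\geq c(n,M)\,r^{n-1}.\qedhere
\]
\end{proof}

For a well-chosen $p$, little is lost when $p$ is replaced by a small cube around it.

\begin{proposition}\label{prop:view}
Given $\varepsilon>0$, there is $\lambda=\lambda(n,M,\varepsilon)\in(0,1]$ such that the following holds. Let $\mu$ be a finite Borel measure on $\partial\Omega$ and let $I\subset\RR^n$ be a closed cube of side $\ell<R$. Then some closed cube $J\subset I$ of side $\lambda\ell$, with center $p$, satisfies
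\[
\mu\big(W(p)\setminus W(J)\big)\leq\varepsilon\,\mu(\partial\Omega).
\]
\end{proposition}

We prove this in \S\ref{sec:shadow}.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Take $\psi$ from Lemma \ref{lem:visible}. Apply Proposition \ref{prop:view} with $\mu=\sigma\res\Delta$, $\varepsilon=\psi/\gamma$, and a cube $I$ with center $a$ and diameter $r/M$. Then $|p-a|\leq r/(2M)$, and $F=\Delta\cap W(J)$ satisfies
\[
\sigma(F)\geq\sigma(\Delta\cap W(p))-\varepsilon\sigma(\Delta)\geq2\psi r^{n-1}-\psi r^{n-1}=\psi r^{n-1}.
\]
The ball inscribed in $J$ is $B(p,\rho r)$, where $\rho=\lambda/(2M\sqrt n)$. Define
\[
\Omega_L=\bigcup_{Q\in F}\mathcal{C}_Q,\qquad
\mathcal{C}_Q=\{Q+t(x-Q):x\in B(p,\rho r),\ 0<t\leq1\}.
\]
Each cone $\mathcal{C}_Q$ is open and convex and contains $B(p,\rho r)$, so $\Omega_L$ is star-shaped with respect to this ball. Each $\mathcal{C}_Q$ lies in $B(Q_0,r)$ by convexity, and in $\Omega$ because $Q\in W(J)$. Finally, $F$ lies in $\overline{\Omega_L}$ and misses $\Omega$, so $F\subset\partial\Omega_L$.
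\end{proof}

\subsection{A Lower Bound for Harmonic Measure}

Call a bounded domain $D$ an \emph{$(h,s)$-Lipschitz domain} if, for each $x_0\in\partial D$, it coincides in $B(x_0,s)$ with the region strictly above the graph of an $h$-Lipschitz function, in suitable orthonormal coordinates. The next fact is well known \cite[\S1.1.8]{Maz}. We include a proof to display the constants.

\begin{lemma}\label{lem:star}
If $D\subset B(0,L)$ is star-shaped with respect to $B(0,1)$, then $D$ is a $(2L,1/4)$-Lipschitz domain.
\end{lemma}

\begin{proof}
Let $x_0\in\partial D$, so that $1\leq|x_0|\leq L$. Put $U=B(x_0,1/4)$ and
\[
\mathcal{C}=\{ty:y\in B(-x_0,1/2),\ t>0\}.
\]
In coordinates where $-x_0$ points upwards, $\mathcal{C}=\{(v',v_n):v_n>h|v'|\}$ for some $h\leq2L$. Suppose that $x\in D\cap U$ and $x+ty\in U$, with $t$ and $y$ as above. Then $t|y|<1/2<|y|$, so $t<1$. Since $x+y\in B(0,1)$, it follows that $x+ty\in D$. As $D\cap U$ is open, we conclude that $D$ coincides in $U$ with $(D\cap U)+\mathcal{C}$. This is the region above the graph of the $h$-Lipschitz function $z'\mapsto\inf_{x\in D\cap U}(x_n+h|z'-x'|)$.
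\end{proof}

Dahlberg's theorem says that on a Lipschitz domain harmonic measure and surface measure are $A_\infty$-equivalent, with constants controlled by the Lipschitz character and the position of the pole. We use it in the following form. See \cite{JKbull} for a short proof on star-shaped domains, and \cite{CF} for the equivalent forms of the $A_\infty$ condition.

\begin{theorem}[Dahlberg \cite{D}]\label{thm:dahlberg}
Let $D$ be an $(h,s)$-Lipschitz domain with $B(0,1)\subset D\subset B(0,L)$, and let $\omega_D^0$ be its harmonic measure with pole at $0$. There are $C,\theta>0$, depending only on $n$, $h$, $s$ and $L$, such that
\[
\surf(E)\leq C\,\omega_D^0(E)^\theta\quad\text{for all Borel sets }E\subset\partial D.
\]
\end{theorem}

Write $\omega^X$ for the harmonic measure of $\Omega$ with pole at $X$.

\begin{lemma}\label{lem:eta}
There is $\eta=\eta(n,M,\gamma)>0$ such that, if \eqref{eq:gamma} holds and $E\subset\partial\Omega$ is Borel, then
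\[
\sigma(\Delta\setminus E)\leq\frac{\psi}{2}r^{n-1}\quad\Longrightarrow\quad\omega^a(E)\geq\eta.
\]
\end{lemma}

\begin{proof}
Take $\Omega_L$ and $p$ from Theorem \ref{thm:approx}. By \eqref{eq:bigpiece},
\begin{equation}\label{eq:half}
\sigma(E\cap\partial\Omega_L)\geq\frac\psi2r^{n-1}.
\end{equation}
After the change of variables $x\mapsto(x-p)/(\rho r)$, Lemma \ref{lem:star} and Theorem \ref{thm:dahlberg} apply to $\Omega_L$ with $L=2/\rho$. They give $\omega^p_{\Omega_L}(E\cap\partial\Omega_L)\geq c$ for some $c=c(n,M,\gamma)>0$. Since $\Omega_L\subset\Omega$, the maximum principle yields $\omega^p(E)\geq c$. Since $B(p,r/(2M))\subset B(a,r/M)\subset\Omega$, the mean value property yields $\omega^a(E)\geq2^{-n}\omega^p(E)$. Take $\eta=2^{-n}c$.
\end{proof}

\section{Proof of Proposition \ref{prop:view}}\label{sec:shadow}

For $Q\in\partial\Omega$, the \emph{shadow} $S_Q$ is the set of points of $\RR^n$ that do not see $Q$.

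\begin{lemma}\label{lem:shadow}
If $x\in S_Q$ and $0<s<R$, then $B(x,s)\cap S_Q$ contains a ball of radius $s/(2M)$.
\end{lemma}

\begin{proof}
For some $0<t\leq1$, the homothety $T(y)=Q+t(y-Q)$ sends $x$ to a point $z\notin\Omega$. The set $B(z,ts)\setminus\Omega$ contains a ball $B'$ of radius $ts/(2M)$. This is clear if $B(z,ts/2)$ misses $\Omega$. Otherwise $B(z,ts/2)$ contains a point $Q'\in\partial\Omega$, and we take the exterior corkscrew ball in $B(Q',ts/2)$. Now $T^{-1}(B')$ is a ball of radius $s/(2M)$ in $B(x,s)$, and none of its points sees $Q$.
\end{proof}

Let $N$ be the least integer greater than $6M\sqrt n$. Divide any closed cube into $N^n$ congruent closed cubes, its \emph{children}. Call a cube \emph{mixed for $Q$} if it meets both $S_Q$ and $\RR^n\setminus S_Q$.

\begin{lemma}\label{lem:child}
For each $Q\in\partial\Omega$, every closed cube $J$ of side $s<R$ has a child that is not mixed for $Q$.
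\end{lemma}

\begin{proof}
Let $J'$ be the concentric closed cube of side $s/3$. Since $N\geq6$, it contains a child of $J$. If $J'$ misses $S_Q$, that child is not mixed. Otherwise pick $x\in J'\cap S_Q$. Then $B(x,s/3)\subset J$, so Lemma \ref{lem:shadow} provides a ball $B(y,s/(6M))\subset J\cap S_Q$. A child containing $y$ has diameter $s\sqrt n/N<s/(6M)$, and so it lies in $S_Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:view}]
Let $k\geq0$ be the least integer with $(1-N^{-n})^k\leq\varepsilon$, and set $\lambda=N^{-k}$. Consider the $N^{nk}$ descendants $J$ of $I$ in generation $k$, with centers $p_J$.

Fix $Q\in\partial\Omega$. The parent of a mixed cube is mixed, and by Lemma \ref{lem:child} each cube has at most $N^n-1$ mixed children. So at most $(N^n-1)^k\leq\varepsilon N^{nk}$ of the cubes $J$ are mixed for $Q$. If $Q\in W(p_J)\setminus W(J)$, then $J$ is mixed for $Q$. Thus each $Q$ belongs to at most $\varepsilon N^{nk}$ of the sets $W(p_J)\setminus W(J)$, and integration gives
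\[
\sum_J\mu\big(W(p_J)\setminus W(J)\big)\leq\varepsilon N^{nk}\mu(\partial\Omega).
\]
One of the $N^{nk}$ terms on the left is therefore at most $\varepsilon\mu(\partial\Omega)$.
\end{proof}

\begin{remark}
For $\varepsilon<1$ the proof gives $\lambda\geq\varepsilon^\alpha/N$, where $\alpha=\log N/|\log(1-N^{-n})|$. Hence the Lipschitz constant of $\Omega_L$ is at most $C(n,M)\gamma^\alpha$. The slope chosen in \cite[\S3]{B} is doubly exponential in $\gamma$.
\end{remark}

\section{Absolute Continuity on NTA Domains}\label{sec:nta}

\begin{definition}[Jerison and Kenig \cite{JK}]
A corkscrew domain $\Omega$, bounded or not, is \emph{NTA} if it also satisfies the following \emph{Harnack chain condition}. Suppose that $Q\in\partial\Omega$, that $X_1,X_2\in\Omega\cap B(Q,R)$ are at distance more than $\varepsilon$ from $\partial\Omega$, and that $|X_1-X_2|<2^k\varepsilon$ with $k\geq1$. Then $X_1$ and $X_2$ are joined by a chain of at most $Mk$ successively overlapping balls in $\Omega$, each with radius comparable, with constant $M$, to its distance from $\partial\Omega$.
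\end{definition}

Fix a pole $X_0\in\Omega$ and let $\omega=\omega^{X_0}$. By Harnack's inequality, all the measures $\omega^X$ have the same null sets. Harnack chains enter the proof only through the following localization estimate. See \cite[\S2]{A1} for the case of unbounded domains.

\begin{lemma}[{\cite[Lemma 4.11]{JK}}]\label{lem:localize}
If $\Omega$ is NTA, there are $C_0\geq1$ and $0<r_0<R$ such that, for all $Q\in\partial\Omega$, $0<r<r_0$ and $a=A^+(Q,r)$,
\[
C_0^{-1}\omega^a(E)\leq\frac{\omega(E)}{\omega(\Delta(Q,r))}\leq C_0\,\omega^a(E)\quad\text{for all Borel sets }E\subset\Delta(Q,r).
\]
\end{lemma}

We also need the density theorem. It is usually stated for closed balls, and the version for open balls follows by exhausting them from inside.

\begin{theorem}[{\cite[Corollary 2.14]{M}}]\label{thm:density}
If $\mu$ is a finite Borel measure on $\RR^n$ and $E$ is a Borel set, then $\mu$-almost every $Q\in E$ is a \emph{$\mu$-density point} of $E$, that is,
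\[
\lim_{r\downarrow0}\frac{\mu(B(Q,r)\setminus E)}{\mu(B(Q,r))}=0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $A$ is Borel, since $\sigma(B(Q,r))$ is lower semicontinuous in $Q$ and left continuous in $r$. For each $Q\in A$ there are $\gamma=\gamma(Q)<\infty$ and radii $r_i<r_0$, $r_i\downarrow0$, such that
\begin{equation}\label{eq:scales}
\sigma(\Delta_i)\leq\gamma r_i^{n-1},\qquad\text{where }\Delta_i=\Delta(Q,r_i).
\end{equation}
Write $a_i=A^+(Q,r_i)$. By \eqref{eq:scales}, $A$ is covered by open balls of finite $\sigma$-measure, and hence by countably many such balls $B_j$. Applying Theorem \ref{thm:density} to each $\sigma\res B_j$, we see that its conclusion holds for $\mu=\sigma$ and Borel sets $E\subset A$.

\smallskip
\emph{Step 1: $\omega\ll\sigma$ on $A$.} Let $E\subset A$ be Borel with $\sigma(E)=0$, and let $Q\in E$. Lemma \ref{lem:eta} applies to the set $\Delta_i\setminus E$. Together with Lemma \ref{lem:localize}, it gives
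\[
\frac{\omega(\Delta_i\setminus E)}{\omega(\Delta_i)}\geq C_0^{-1}\omega^{a_i}(\Delta_i\setminus E)\geq C_0^{-1}\eta(n,M,\gamma)\quad\text{for all }i.
\]
So no point of $E$ is an $\omega$-density point of $E$, and $\omega(E)=0$.

\smallskip
\emph{Step 2: $\sigma\ll\omega$ on $A$.} Let $E\subset A$ be Borel with $\sigma(E)>0$, and choose a $\sigma$-density point $Q\in E$. By \eqref{eq:scales}, $\sigma(\Delta_i\setminus E)\leq(\psi/2)r_i^{n-1}$ for large $i$. Lemma \ref{lem:eta} gives $\omega^{a_i}(E)>0$, and hence $\omega(E)>0$.

\smallskip
\emph{Step 3: $A$ is rectifiable.} In the situation of Step 2, \eqref{eq:half} shows that $E$ meets the boundary of a bounded Lipschitz domain in a set of positive measure. So every Borel subset of $A$ of positive $\sigma$-measure meets some (rotated) Lipschitz graph in a set of positive $\sigma$-measure. For each $j$, choose a countable union $\Gamma_j$ of Lipschitz graphs that maximizes the finite quantity $\sigma(A\cap B_j\cap\Gamma_j)$; the union of a maximizing sequence will do. Then $(A\cap B_j)\setminus\Gamma_j$ meets every Lipschitz graph in a null set, and so is itself null. Thus $\bigcup_j\Gamma_j$ covers $\surf$-almost all of $A$.
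\end{proof}

\end{document}
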